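\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introMain}{Theorem~\ref{thm-main}}
\newtheorem*{introWord}{Corollary~\ref{cor-word}}
\newtheorem*{introStack}{Theorem~\ref{thm-stack}}
\newtheorem*{introConj}{Theorem~\ref{thm-conj}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\slex}{\mathsf{slex}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\Entry}{\mathsf{Entry}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
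\newcommand{\LogCFL}{\textsc{LogCFL}}
\newcommand{\LogDCFL}{\textsc{LogDCFL}}
\newcommand{\NL}{\textsc{NL}}
\newcommand{\NC}{\textsc{NC}}

\begin{document}

\title[Hyperbolic groups in nearly logarithmic space]{Decision problems in hyperbolic groups in nearly logarithmic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the word problem of any hyperbolic group can be solved in deterministic space $O(\log n \, (\log\log n)^2)$.
The previous bound, dating from 1992, was $O(\log^2 n)$; every infinite hyperbolic group requires logarithmic space.
We obtain the same upper bound for computing shortlex normal forms and for the conjugacy problem.
Finally, we show that the word and conjugacy problems lie in $\LogDCFL$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Suppose that $G$ is a hyperbolic group in the sense of Gromov~\cite{Gro87}.
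The time needed to solve its word problem is well understood: Dehn's algorithm takes linear time, and there is even a real-time solution~\cite{Hol00}.
These algorithms store a reduced form of the input, so they use linear space.

How much space is really needed?
An infinite hyperbolic group contains a copy of $\ZZ$, and so its word problem cannot be solved in space $o(\log n)$; see~\cite{AGM92}.
In 1992 Cai~\cite{Cai92} placed the word problem in $\NC^2$, which gives the upper bound $O(\log^2 n)$.
Lohrey~\cite{Loh05} improved $\NC^2$ to $\LogCFL$; this gives the same space bound.
To our knowledge, the gap between $\log n$ and $\log^2 n$ has not been narrowed since.
See~\cite{Loh21, LL22} for recent accounts.

For linear groups, logarithmic space suffices~\cite{LZ77, Sim79}: one multiplies matrices over small finite rings.
This approach is not available in general, because there are non-linear hyperbolic groups~\cite{Kap05}.
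Indeed, a recent preprint~\cite{OAI26} announces a hyperbolic group which is not residually finite.

\subsection{This paper}

We close the gap, up to a doubly logarithmic factor.
Our main result is the following.

\begin{introMain}
Let $G$ be a hyperbolic group, with finite symmetric generating set $\Sigma$.
There is a deterministic algorithm that, given a word of length $n$ over $\Sigma$, prints its shortlex normal form using space $O(\log n \, (\log\log n)^2)$.
\end{introMain}

\begin{introWord}
The word problem of any hyperbolic group can be solved in deterministic space $O(\log n \, (\log\log n)^2)$.
\end{introWord}

So the correct exponent of $\log n$ is one.
In particular, no such word problem is hard for $\NL$, or for $\LogCFL$, under logspace reductions, unless Savitch's bound~\cite{Sav70} for $\NL$ can be lowered to $\log^{1+o(1)} n$.
We do not remove the factor $(\log\log n)^2$; whether space $O(\log n)$ always suffices remains open.

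The starting point is the solution of the compressed word problem by Holt, Lohrey, and Schleimer~\cite{HLS}.
They describe a geodesic for a product by \emph{cutting} geodesics for the two factors and joining the pieces by short \emph{tethers}.
We apply this to a balanced bracketing of an ordinary word.
The resulting tree has height $\log n$.
So the accumulated tethers have length $O(\log n)$, and each node is described by $O(\log n)$ bits.

We cannot store these descriptions.
Recomputing them in the obvious way costs $\log n$ bits at each level, for a total of $\log^2 n$.
Instead we use the interpolation method of Cook and Mertz~\cite{CM24}, which lets all levels share three registers.
Their theorem does not apply directly, because the cut at a node depends on all of its descendants, and not only on its children.
We show that the cut is given by a polynomial map of low degree, which reaches a descendant $e$ levels down at a cost proportional to $e$.
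These costs telescope.

\subsection{Applications}

The order problem, and the membership problem for a fixed quasiconvex subgroup, inherit the space bound; see Corollary~\ref{cor-order}.

The algorithm of Theorem~\ref{thm-main} takes quasi-polynomial time.
A much simpler use of group elements of logarithmic length gives a complementary result.
Recall that $\LogDCFL \subseteq \LogCFL$ is the class of problems that are logspace reducible to a deterministic context-free language.

\begin{introStack}
The word problem of any hyperbolic group lies in $\LogDCFL$.
\end{introStack}

Thus it can be solved in polynomial time and space $O(\log^2 n)$ simultaneously~\cite{Coo79}, and in time $O(\log n)$ on a CREW PRAM with polynomially many processors~\cite{DR00}.
Both of our bounds extend to conjugacy.

\begin{introConj}
The conjugacy problem of any hyperbolic group lies in $\LogDCFL$ and can be solved in deterministic space $O(\log n \, (\log\log n)^2)$.
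\end{introConj}

\subsection{Related work}

\subsubsection{Compressed words}
The skeletons of Section~\ref{sec-skeleton} are the tether-cut programs of~\cite{HLS}, with the tethers left implicit; cut programs were studied earlier by Hagenah~\cite{Hag00}.
The summaries of Section~\ref{sec-summary} follow the tether elimination of~\cite{HLS}.
There a long word is replaced by two explicit ends and a bounded family of tethered versions of its middle.
We replace the programs for these versions by Karp--Rabin fingerprints~\cite{KR87}.

\subsubsection{Algorithms for groups}
Logspace normal forms are known for right-angled Artin and Coxeter groups~\cite{DKL12} and are studied systematically in~\cite{EEO13}.
The conjugacy problem in a hyperbolic group can be solved in linear time~\cite{EH06}.

\subsubsection{Sharing registers}
Computing with registers that already hold other data goes back to Ben-Or and Cleve~\cite{BC92}, and was developed into \emph{catalytic} computation in~\cite{BCKLS14}.
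Cook and Mertz~\cite{CM24} used it to solve the tree evaluation problem in space $O(\log n \log\log n)$.
Proposition~\ref{prop-eval} is their argument, stated for sums and composites of polynomial maps.

\section{General notation}

\subsection{Words and sequences}

We take $\NN = \{0, 1, 2, \ldots\}$.
Logarithms are to base two, and intervals consist of integers.
We write $|w|$ for the length of a word $w$, and $\varepsilon$ for the empty word.
A \emph{run} of a finite sequence is a nonempty block of consecutive terms.
The \emph{value} of a sequence $x_0, \ldots, x_m$ of group elements is $x_0^{-1} x_m$.

\subsection{Machines}

Our machines are deterministic, with a read-only input tape and a write-only output tape.
Only the work tapes count towards space.
The group and its generating set are fixed, and implied constants depend only on these.
An algorithm is \emph{logspace} if it uses space $O(\log n)$.
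Here $n$ always refers to the length of the original input, even when a subroutine is applied to shorter data.

\section{Hyperbolic groups}

General references are~\cite{ABC91, BH99}.
Fix a hyperbolic group $G$ and an ordered, finite, symmetric generating set $\Sigma$.
Let $d$ be the metric on the Cayley graph.
We set $|g| = d(1, g)$ and $\Ball(r) = \{ g \in G : |g| \leq r \}$.
Geodesics join vertices and are parametrised by arc length, starting at zero.
The \emph{Gromov product} is
\[
(x \cdot z)_y = \tfrac12 \bigl( d(x, y) + d(y, z) - d(x, z) \bigr).
\]
We fix an integer $\delta \geq 1$ so that geodesic triangles are \emph{$\delta$--thin}.
That is, if $P$ and $Q$ are geodesics from $y$ to $x$ and from $y$ to $z$, then $d(P(t), Q(t)) \leq \delta$ for all $t \leq (x \cdot z)_y$.
It follows that each side of a geodesic $k$--gon lies within $(k-2)\delta$ of the union of the others.
The next lemma is standard.

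\begin{lemma}
\label{lem-hyp}
Suppose that $o, x, y, z$ lie in $G$.
\begin{enumerate}
\item Every geodesic from $x$ to $z$ passes within $(x \cdot z)_y + \delta$ of $y$.
\item We have $(x \cdot z)_o \geq \min \{ (x \cdot y)_o, (y \cdot z)_o \} - \delta$.
\item Suppose that both ends of a geodesic $P$ are within $r$ of a geodesic $Q$.
Then every vertex of $P$ further than $r + 2\delta$ from both ends is within $2\delta$ of a vertex of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow from one and two applications of thinness, respectively.
For the third, join the ends of $P$ to nearest vertices of $Q$, forming a quadrilateral.
The given vertex is further than $2\delta$ from the two new sides.
\end{proof}

For $g \in G$, let $\slex(g)$ be the lexicographically least of the shortest words representing $g$.
Such words are \emph{shortlex reduced}; so are all of their factors.
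They form a regular language~\cite[Proposition~2.5.11 and Theorem~3.4.5]{ECHLPT}.
We fix a deterministic finite state automaton $M$ accepting it.

We call a group element \emph{short} if its length is $O(\log n)$, and we store it as a word.
Dehn's algorithm runs in linear space.
So, by exhaustive search, we can multiply, compare, and shortlex reduce short elements in logspace.

\section{Expressions and their evaluation}

\subsection{Expressions}

Fix an integer $\mu = \Theta(\log n)$.

\begin{definition}
An \emph{expression} is a finite rooted tree of one of the following kinds.
\begin{itemize}
\item A \emph{basic} expression is a function $f \colon \{0,1\}^\mu \to \{0,1\}^\mu$.
\item A \emph{sum} has the form $\calP_1 + \cdots + \calP_s$, where the $\calP_i$ are expressions.
\item A \emph{composite} has the form $\calP \circ \calQ$, where $\calP$ and $\calQ$ are expressions.
\end{itemize}
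\end{definition}

An expression defines a function from $\{0,1\}^\mu$ to itself, with sums taken coordinatewise modulo two.
It also defines a $\mu$--tuple of polynomials over $\FF_2$, as follows.
We replace each basic $f$ by its multilinear extension
\begin{equation}
\label{eq-multilinear}
\sum_{s \in \{0,1\}^\mu} f(s) \prod_{i=1}^{\mu} (X_i + s_i + 1)
\end{equation}
and then add and compose formally.
The polynomials agree with the function on $\{0,1\}^\mu$.
The \emph{degree} of the expression is the largest of their total degrees; constants have degree zero.

Fix an integer $\kappa \geq 1$.
We assign weight zero to a basic node, weight $1 + \lceil \log s \rceil$ to a sum of $s$ terms, and weight $\kappa$ to a composite.
The \emph{weight} of an expression is the largest total weight of a path from the root to a leaf.

Our expressions depend on the input, and are too large to write down.
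We call a family of them \emph{uniform} if subexpressions have names of $O(\log n)$ bits, and there is a logspace algorithm, with access to the input, for the following tasks.
\begin{itemize}
\item Find $\mu$, $\kappa$, and the name of the root.
\item Given a name, find the kind of the subexpression and the number and names of its children.
\item Given the name of a basic $f$, and given $s \in \{0,1\}^\mu$, find $f(s)$.
\end{itemize}
Repeated copies of a subexpression may share a name.

\subsection{Evaluation}

\begin{proposition}[{after~\cite{CM24}}]
\label{prop-eval}
Suppose that a uniform expression has weight $W$, and that all of its subexpressions have degree less than $2^\kappa - 1$.
Then its value at zero can be computed in space $O(W + \kappa \mu)$.
\end{proposition}

\begin{proof}
Let $\FF$ be the field with $2^\kappa$ elements; we construct it by exhaustive search in space $O(\kappa)$.
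We use three registers, each holding a vector in $\FF^\mu$.
For each subexpression $\calP$, and each ordering $X, Y, Z$ of the registers, we give a routine with the following effect.
Whatever the initial contents, it adds $\calP(X)$ to $Y$, and finishes with $X$ and $Z$ as they were.

For a basic expression we evaluate~\eqref{eq-multilinear} term by term.
This needs $O(\mu + \kappa)$ bits of scratch space and no recursion.
For a sum we call the routines for the summands in turn.
For a composite $\calP \circ \calQ$ we do the following for each nonzero $\omega \in \FF$.
\begin{enumerate}
\item Multiply $Z$ by $\omega$, and add $\calQ(X)$ to $Z$.
\item Add $\calP(Z)$ to $Y$.
\item Add $\calQ(X)$ to $Z$, and multiply $Z$ by $\omega^{-1}$.
\end{enumerate}
The characteristic is two, so the third step restores $Z$.
If $x$ and $z$ are the initial contents of $X$ and $Z$, then in total we add
\[
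\sum_{\omega \neq 0} \calP \bigl( \omega z + \calQ(x) \bigr)
\]
to $Y$.
Each coordinate of the summand is a polynomial in $\omega$ of degree less than $2^\kappa - 1$.
Now, $\sum_{\omega \neq 0} \omega^j$ is one for $j = 0$ and is zero for $0 < j < 2^\kappa - 1$.
So the total is $\calP(\calQ(x))$, as required.

For each pending sum we keep the current index on a stack.
For each pending composite we keep $\omega$ and the current step.
So the stack has $O(W)$ bits.
Reading it from the bottom, we can recover the current name and the current ordering of the registers in logspace.
Finally, we call the routine for the root with all registers set to zero.
\end{proof}

\subsection{Rounds}
\label{sec-rounds}

Our expressions will act on \emph{records}: tuples of boundedly many items, each of $O(\log n)$ bits.
We choose $\mu$ so that the coordinates divide into a sufficiently large constant number of blocks, each able to hold a record.
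Arguments and results occupy block zero.

Suppose that $\calP_1, \ldots, \calP_c$ are boundedly many expressions, and that $f$ and $f_1, \ldots, f_c$ are logspace functions.
A \emph{round}, with \emph{calls} to the $\calP_j$, is the function
\[
X \mapsto f \bigl( X, \calP_1(f_1(X)), \ldots, \calP_c(f_c(X)) \bigr).
\]
It is given by the expression $f \circ (\iota_0 + \sum_j \iota_j \circ \calP_j \circ f_j)$.
Here $\iota_j$ is the linear map that moves block zero to block $j$ and clears the other blocks.
A round adds $O(\kappa)$ to the weight of a path, and its degree is at most
\begin{equation}
\label{eq-round}
\mu^2 \cdot \max \{ 1, \deg \calP_1, \ldots, \deg \calP_c \}.
\end{equation}
Thus the degrees of calls in the same round are not multiplied together.
We will specify our functions only on well-formed arguments.
On other arguments they may return anything; we make the basic ones total by imposing their space bound and a clock.

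\section{The word problem for hyperbolic groups}
\label{sec-word}

Suppose that $w$ is the input word.
We pad $w$, using a new letter representing the identity, so that its length is $n = 2^H$ with $H \geq 2$.
Let $p_i \in G$ be the element represented by the prefix of length $i$.
We call $p_0, \ldots, p_n$ the \emph{input vertices}.
We set
\[
D = 2 \delta H + 1, \qquad R = 5D, \qquad E = 20D, \qquad L = 100E.
\]
All of these are $O(\log n)$.
A sequence $x_0, \ldots, x_m$ in $G$ is \emph{rough} if
\[
\bigl| \, d(x_i, x_j) - |i - j| \, \bigr| \leq E \quad \mbox{for all $i$ and $j$.}
\]
Runs and reversals of rough sequences are rough.
All of our rough sequences have $O(n)$ terms.

\subsection{Skeletons}
\label{sec-skeleton}

A \emph{node} is a binary string $v$ of length at most $H$; its \emph{height} is $H - |v|$.
The root $\varepsilon$ corresponds to $w$.
The children $v0$ and $v1$ correspond to the two halves of the factor corresponding to $v$.
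Let $x_v$ and $z_v$ be the input vertices at the beginning and end of this factor.
Set $m_v = d(x_v, z_v)$.
Our first goal is to compute $m_\varepsilon$.

\begin{definition}
The \emph{skeleton} of $v$ is the following sequence $\gamma_v(0), \ldots, \gamma_v(m_v + 1)$ of input vertices.
If $v$ has height zero, then $\gamma_v(0) = x_v$ and the other terms are $z_v$.
Otherwise we set $k_v = \lfloor (m_{v0} + m_v - m_{v1})/2 \rfloor$ and
\[
\gamma_v(t) =
\begin{cases}
\gamma_{v0}(t) & \mbox{if $t \leq k_v$,} \\
\gamma_{v1}(t + m_{v1} - m_v) & \mbox{if $t > k_v$.}
\end{cases}
\]
\end{definition}

By the triangle inequality, $0 \leq k_v \leq m_v$ and the indices are in range.
By induction, $\gamma_v$ begins at $x_v$ and ends at $z_v$.

\begin{lemma}
\label{lem-skeleton}
Suppose that $v$ has height $h$ and that $P$ is a geodesic from $x_v$ to $z_v$.
Then $d(\gamma_v(t), P(t)) \leq \delta h$ for $0 \leq t \leq m_v$.
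Also, $d(\gamma_v(s), \gamma_v(t))$ differs from $|s - t|$ by at most $D$, for all $s$ and $t$.
\end{lemma}

\begin{proof}
The first statement is clear when $h = 0$.
Otherwise, complete $P$ to a geodesic triangle with third vertex $y = z_{v0}$.
Note that $k_v = \lfloor (y \cdot z_v)_{x_v} \rfloor$.
If $t \leq k_v$, then $P(t)$ is within $\delta$ of the point with parameter $t$ on the side from $x_v$ to $y$.
If $t > k_v$, then it is within $\delta$ of the point with parameter $t + m_{v1} - m_v$ on the side from $y$ to $z_v$.
Now apply induction.
The second statement follows, as $\gamma_v(m_v + 1) = P(m_v)$.
\end{proof}

We now study the cancellation at a node $v$ of positive height.
For $0 \leq t \leq \min \{ m_{v0}, m_{v1} \}$ we set
\[
\lambda(t) = \gamma_{v0}(m_{v0} + 1 - t), \qquad \rho(t) = \gamma_{v1}(t), \qquad q(t) = \lambda(t)^{-1} \rho(t).
\]
So $q(0) = 1$.
We call $t \in \NN$ \emph{close} if $q(t)$ is defined and $|q(t)| \leq D$.
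Let $t^*$ be the least natural number which is not close.
When $t + R < t^*$, we define a set of \emph{candidates} for $q(t)$:
\[
\calC(t) = \bigl\{ q \in \Ball(D) : | \lambda(t+R)^{-1} \lambda(t) \cdot q \cdot \rho(t)^{-1} \rho(t+R) | \leq D \bigr\}.
\]

\begin{lemma}
\label{lem-junction}
Suppose that $t \in \NN$.
\begin{enumerate}
\item We have $t < t^*$ if and only if all natural numbers in $[t - R, t]$ are close.
\item If $t^* - R \leq t < t^*$, then the following sequence is rough:
\[
\gamma_{v0}(0), \ldots, \gamma_{v0}(m_{v0} + 1 - t), \; \gamma_{v1}(t), \ldots, \gamma_{v1}(m_{v1} + 1).
\]
\item If $t + R < t^*$, then $\calC(t)$ contains $q(t)$ and has at most $J = (6D + 1) \, |\Ball(2\delta)|$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\sigma = (m_{v0} + m_{v1} - m_v)/2$; this is the Gromov product of $x_v$ and $z_v$ at $z_{v0}$.
If $t \leq \sigma$, then thinness and Lemma~\ref{lem-skeleton} give $|q(t)| \leq 2\delta(H-1) + 1 + \delta \leq D$.
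So $t^* > \sigma$.
On the other hand, if $t$ is close then
\[
m_v \leq (m_{v0} + 1 - t + D) + D + (m_{v1} + 1 - t + D).
\]
Thus $t \leq \sigma + 2D < t^* + R$.
So, if $t \geq t^*$ is close, then $[t - R, t]$ contains $t^*$.
This proves~(1).

Let $x_0, \ldots, x_m$ be the sequence in~(2); so $m = m_{v0} + m_{v1} - 2t + 3$.
Since $t$ is close, Lemma~\ref{lem-skeleton} gives $d(x_i, x_j) \leq j - i + 3D$ for $i \leq j$.
Since $\sigma < t + R$, we have $d(x_0, x_m) = m_v > m - 3 - 2R$.
Therefore
\[
d(x_i, x_j) \geq m_v - (i + 3D) - (m - j + 3D) \geq j - i - E.
\]
This proves~(2).

In~(3), both $t$ and $t + R$ are close, so $q(t)$ lies in $\calC(t)$.
Set $g = \lambda(t+R)^{-1} \lambda(t)$ and $g' = \rho(t)^{-1} \rho(t+R)$.
Then $|g| \geq 4D$ and $|g'| \leq 6D$.
Fix a geodesic $P$ from $1$ to $g$.
For $q \in \calC(t)$, both ends of $P$ are within $D$ of the path which starts at $gq$ and is labelled by $\slex(g')$.
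By Lemma~\ref{lem-hyp}(3), some vertex of this path is within $2\delta$ of $P(2D)$.
So $q$ is determined by a prefix of $\slex(g')$ and an element of $\Ball(2\delta)$.
\end{proof}

When $t + R < t^*$, the \emph{hint} at $t$ is the rank of $q(t)$ in $\calC(t)$, in the shortlex order.
It lies in $[1, J]$.
So it has only $O(\log H)$ bits, while $q(t)$ may need on the order of $H$.

\subsection{Tethered summaries}
\label{sec-summary}

Fix a prime $\pi$ with $O(\log n)$ bits; we treat it as part of the input.
We regard a word over $\Sigma$ as an integer in base $|\Sigma| + 1$, having nonzero digits.
The \emph{fingerprint} of the word consists of its length, its residue modulo $\pi$, and the map it induces on the states of $M$.
The fingerprints of two words determine that of their concatenation, in logspace.
The fingerprint of $g \in G$ is that of $\slex(g)$.
The \emph{tether table} of $c \in G$ lists the fingerprints of $a c b^{-1}$ and of $a c^{-1} b^{-1}$, for all $a, b \in \Ball(4\delta)$.

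Suppose that $x = (x_0, \ldots, x_m)$ is rough.
A \emph{guide} for $x$ is a geodesic passing within $2E$ of every term.
Since $(x_0 \cdot x_m)_{x_i} \leq 3E/2$, any geodesic from $x_0$ to $x_m$ is a guide, by Lemma~\ref{lem-hyp}(1).
An \emph{anchor at position $k$} is a vertex which is within $6E$ of $x_k$ and within $2\delta$ of every guide.
An anchor for a run of $x$ is also an anchor for $x$.

\begin{lemma}
\label{lem-anchor}
Suppose that $z$ is a term of $x$, or an anchor, at a position $k \geq 2L$.
Let $y$ be the vertex at distance $L$ from $x_0$ on a geodesic from $x_0$ to $z$.
Then $y$ is an anchor at position $L$.
\end{lemma}

\begin{proof}
We have $d(x_0, z) \geq 2L - 7E$.
Every guide passes within $2E$ of both $x_0$ and $z$.
So it passes within $2\delta$ of $y$, by Lemma~\ref{lem-hyp}(3).
Now let $P$ be a geodesic from $x_0$ to $x_m$.
Then $y$ is within $2\delta$ of some $P(s)$ with $|s - L| \leq 2\delta$.
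Also, $x_L$ is within $2E$ of some $P(t)$ with $|t - L| \leq 3E$.
So $d(y, x_L) \leq 5E + 4\delta \leq 6E$.
\end{proof}

\begin{lemma}
\label{lem-tether}
Suppose that $y_1, \ldots, y_s$, with $s \geq 2$, are anchors for $x$.
Suppose that their positions lie in $[L, m - L]$ and increase in steps of at least $L$.
Let $Q$ be a geodesic whose first and last vertices are either
\begin{enumerate}
\item within $E$ of $x_0$ and $x_m$, respectively, or
\item within $4\delta$ of $y_1$ and $y_s$, respectively.
\end{enumerate}
Then there are $a_j \in \Ball(4\delta)$ so that $Q$ visits $y_1 a_1^{-1}, \ldots, y_s a_s^{-1}$ in order.
In the second case we may take the first and last of these to be the ends of $Q$.
\end{lemma}

\begin{proof}
Let $P$ be a geodesic from $x_0$ to $x_m$.
Choose vertices $P(t_j)$ within $2\delta$ of $y_j$.
Then $t_j$ differs from the position of $y_j$ by at most $8E$.
So these vertices occur in order, further than $80E$ from each other and from the ends of $P$.

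In the first case we apply Lemma~\ref{lem-hyp}(3) to $P$, with $r = E$.
In the second we apply it to the part of $P$ between $t_1$ and $t_s$, again with $r = E$.
We find a vertex of $Q$ within $2\delta$ of each $P(t_j)$; in the second case we use the ends of $Q$ instead, for $j = 1$ and $j = s$.
The parameter of this vertex along $Q$ is within $2E$ of $t_j$ in the first case, and of $t_j - t_1$ in the second.
So the vertices occur in order.
\end{proof}

\begin{definition}
A \emph{summary} of the rough sequence $x_0, \ldots, x_m$ consists of $m$ together with the following.
\begin{itemize}
\item If $m < 5L$: the value $x_0^{-1} x_m$.
\item If $m \geq 5L$: positions $k$ and $k'$, with $k$ and $m - k'$ in $[L, 2L)$, and, for some anchors $y$ and $y'$ at these positions, the \emph{ends} $x_0^{-1} y$ and $(y')^{-1} x_m$ and the tether table of the \emph{core} $y^{-1} y'$.
\end{itemize}
\end{definition}

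The ends are short, so a summary has $O(\log n)$ bits.
The core itself is not stored.
A summary of $x$ gives a summary of the reversal of $x$.

\begin{lemma}
\label{lem-summary}
There are logspace algorithms for the following tasks.
\begin{enumerate}
\item Given a summary of a rough sequence with value $g$, and given $q, q' \in \Ball(E)$, find the fingerprints of $q g q'$ and $q g^{-1} q'$.
\item Given summaries of $x_0, \ldots, x_i$ and $x_i, \ldots, x_m$, where $x_0, \ldots, x_m$ is rough, find a summary of $x_0, \ldots, x_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), by symmetry it suffices to treat $q g q'$.
If the summary contains $g$ we compute directly.
Otherwise $g = \ell c r$, where $\ell$ and $r$ are the ends and $c$ is the core.
For all $a, b \in \Ball(4\delta)$ we compute the fingerprint of the word
\[
\slex(q \ell a^{-1}) \cdot \slex(a c b^{-1}) \cdot \slex(b r q').
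\]
Each of these words represents $q g q'$, and its fingerprint tells us whether $M$ accepts it.
By Lemma~\ref{lem-tether}(1), at least one is accepted.
That word is $\slex(q g q')$.

For~(2), if $m < 5L$ we multiply the two values.
Suppose that $m \geq 5L$.
List in order the zero, two, or four anchors used by the given summaries.
If the list is nonempty, let $z$ be its first member; its position is less than $7L$.
If the list is empty, let $z = x_m$; then $m < 10L$.
In either case $x_0^{-1} z$ is short and known.
If the position of $z$ is at least $2L$, we add the anchor at position $L$ given by Lemma~\ref{lem-anchor}, using the shortlex geodesic.
We treat the other end symmetrically, again starting from the original list.

The new list $y_1, \ldots, y_s$ satisfies the hypothesis of Lemma~\ref{lem-tether}.
Its first and last members have the positions required for a summary, and the corresponding ends are known.
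Each $c_j = y_j^{-1} y_{j+1}$ is either one of the given cores or a known short element.
So we have, or can compute, its tether table.
Now fix $a_1, a_s \in \Ball(4\delta)$.
For all $a_2, \ldots, a_{s-1} \in \Ball(4\delta)$ we compute the fingerprint of
\[
\slex(a_1 c_1 a_2^{-1}) \cdots \slex(a_{s-1} c_{s-1} a_s^{-1}).
\]
By Lemma~\ref{lem-tether}(2), one of these words is accepted by $M$.
This gives the fingerprint of $a_1 y_1^{-1} y_s a_s^{-1}$.
Reversing the sequence gives the other half of the tether table.
\end{proof}

We call the prime $\pi$ \emph{good} if distinct elements of the set
\[
\{ p_i^{-1} p_j q : 0 \leq i, j \leq n, \; q \in \Ball(E) \}
\]
have distinct fingerprints.
This set has $n^{O(1)}$ elements, each of length $O(n)$.
The difference between the integers coding two of them has $O(n)$ prime factors.
So there is a constant $C_0$ such that at most $n^{C_0}$ primes fail to be good.

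\begin{corollary}
\label{cor-compare}
Suppose that $\pi$ is good and that $x, x', y', y$ are input vertices.
Suppose that we are given summaries of rough sequences from $x$ to $x'$ and from $y'$ to $y$.
Suppose that we are also given $q = (x')^{-1} y'$, and that $|q| \leq E$.
Then, in logspace, we can decide whether $d(x, y) \leq E$ and, if so, find $x^{-1} y$.
\end{corollary}

\begin{proof}
Let $g$ and $g'$ be the values of the two sequences.
For $q' \in \Ball(E)$, we have $x^{-1} y = q'$ if and only if $q g' = g^{-1} q'$.
Both sides lie in the set above.
So we try each $q'$ in turn, and compare fingerprints using Lemma~\ref{lem-summary}(1).
\end{proof}

\subsection{Entries}
\label{sec-entries}

Suppose that $u$ and $u\alpha$ are nodes.
Unwinding the definition of $\gamma_u$, we see that the positions it inherits from $\gamma_{u\alpha}$ form an interval, possibly empty.
On this interval we have $\gamma_u(t) = \gamma_{u\alpha}(t + o)$ for a fixed offset $o$.
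We call the interval, with its offset, the \emph{piece} of $\alpha$ in $u$.
As $\alpha$ ranges over the strings of a fixed length, in lexicographic order, the pieces partition $[0, m_u + 1]$ from left to right.

\begin{definition}
Suppose that $u\alpha$ and $u\beta$ are nodes, with $|\alpha| = |\beta|$.
An \emph{entry} for $(u, \alpha, \beta)$ is a record containing the pieces of $\alpha$ and $\beta$ in $u$.
If $\alpha < \beta$ and both pieces are nonempty, it also contains a summary of the run of $\gamma_u$ from the last position of the first piece to the first position of the second.
\end{definition}

In particular, an entry for $(u, \varepsilon, \varepsilon)$ determines $m_u$.

\begin{proposition}
\label{prop-entry}
For some $\kappa = O(\log^2 H)$ there are uniform expressions $\Entry(u, \alpha, \beta)$ with the following properties.
\begin{enumerate}
\item Each has degree zero.
If $\pi$ is good, its value is an entry for $(u, \alpha, \beta)$.
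\item All subexpressions have degree less than $2^\kappa - 1$.
\item Each has weight $O(\kappa H)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a node of height zero we use a constant basic expression, which reads one letter of $w$.
Now fix a node $v$ of height $h \geq 1$, and suppose that the expressions for its proper descendants have been built.
The \emph{depth} of a descendant $u$ is $|u| - |v|$.
For $1 \leq e < h$ we set $e^+ = \min \{ 2e, h \}$.
We only use depths in the list $1, 1^+, 1^{++}, \ldots, h$; there are $O(\log H)$ of these.

In Steps~1 to~4 we give the construction.
Its shape does not depend on $\pi$; in discussing correctness we assume that $\pi$ is good.
In Step~5 we bound the degree and the weight.

\medskip
\noindent\emph{Step 1: Summarising a run.}
We build an expression $\Run_e$.
Its argument is a descendant $u$ of depth $e$, with positions $i \leq j$ of $\gamma_u$.
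Its result is a summary of $\gamma_u(i), \ldots, \gamma_u(j)$.
If $e = h$ then $u$ has height zero, and $\Run_e$ is basic.

Suppose that $e < h$.
We first form a sum, indexed by all descendants $\bar{u}$ of depth $e$ and all strings $\alpha, \beta$ of length $e^+ - e$.
The summand is a round calling $\Entry(\bar{u}, \alpha, \beta)$.
It returns zero unless $\bar{u} = u$, and $i$ and $j$ lie in the pieces of $\alpha$ and $\beta$.
In that case it returns $(u, i, j, \alpha, \beta)$ together with the entry.
Exactly one summand passes this test.

We follow the sum by a single round, with two calls to $\Run_{e^+}$.
If $\alpha = \beta$, then the desired run is a run of $\gamma_{u\alpha}$, and one of the calls is not needed.
If $\alpha < \beta$, then the desired run is made of a run of $\gamma_{u\alpha}$, the run summarised in the entry, and a run of $\gamma_{u\beta}$.
The calls summarise the first and the last of these.
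We join the three using Lemma~\ref{lem-summary}(2).

\medskip
\noindent\emph{Step 2: Tests in a window.}
We use the notation $\lambda$, $\rho$, $q$, and $t^*$ for the node $v$.
A \emph{window} of depth $e$ is a tuple $(u, u', i, j, t_0, t_1)$.
Here $u$ and $u'$ are descendants of depth $e$, and we require
\[
0 \leq t_0 < t^* \leq t_1 \leq \min \{ m_{v0}, m_{v1} \} + 1
\]
as well as
\[
\lambda(t) = \gamma_u(i - t) \quad \mbox{and} \quad \rho(t) = \gamma_{u'}(j + t) \quad \mbox{for all $t \in [t_0, t_1)$.}
\]
Suppose that we are given a window, the element $q(t_0)$, and a number $t \geq t_0$.
We can then carry out the following \emph{tests}.
\begin{itemize}
\item
If $t < t_1$, decide whether $t$ is close and, if so, find $q(t)$.
Two calls to $\Run_e$ summarise the runs from $\lambda(t)$ to $\lambda(t_0)$ and from $\rho(t_0)$ to $\rho(t)$.
We then apply Corollary~\ref{cor-compare}.
\item
Decide whether $t < t^*$.
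If $t \geq t_1$ the answer is no.
Otherwise we use a sum indexed by $s \in [0, R]$.
The summand is the $s$--th of $R + 1$ fixed unit vectors if $t - s$ is at least $t_0$ and is not close; otherwise it is zero.
By Lemma~\ref{lem-junction}(1), the sum vanishes exactly when $t < t^*$.
\item
If $t + R < t^*$, find the hint at $t$.
Since $R < 5L$, two calls to $\Run_e$ give $\lambda(t+R)^{-1} \lambda(t)$ and $\rho(t)^{-1} \rho(t+R)$ explicitly.
From these we can list $\calC(t)$ in logspace, and locate $q(t)$.
\end{itemize}
Listing $\calC(t)$ does not use $q(t_0)$.
So, if $t_0 + R < t^*$, we can also recover $q(t_0)$ from the window and the hint at $t_0$.
Each test is built from boundedly many rounds calling $\Run_e$, with at most one sum over $s$.

\medskip
\noindent\emph{Step 3: Locating the cancellation.}
We build an expression $\Search_e$.
Its argument is a window of depth $e$ with $t_0 + R < t^*$, together with the hint at $t_0$.
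Its result is a natural number in $[t^* - R, t^*)$, written in binary.
A skeleton at height zero has at most three terms.
So there are no well-formed arguments when $e = h$, and we take $\Search_h$ to be zero.

Suppose that $e < h$.
Then $\Search_e$ is a sum, indexed by all descendants $\bar{u}, \bar{u}'$ of depth $e$, all strings $\alpha, \beta$ of length $e^+ - e$, and all $\nu \in [1, J]$.
The summand returns zero unless $\bar{u} = u$ and $\bar{u}' = u'$; we describe its behaviour in that case.
It consists of two rounds.

The first round calls $\Entry(\bar{u}, \alpha, \alpha)$ and $\Entry(\bar{u}', \beta, \beta)$.
It finds the interval $[s_0, s_1)$ of those $t \in [t_0, t_1)$ for which $i - t$ lies in the piece of $\alpha$ in $u$, and $j + t$ lies in the piece of $\beta$ in $u'$.
Let $o$ and $o'$ be the offsets of these pieces, and set
\[
X' = (u\alpha, \, u'\beta, \, i + o, \, j + o', \, s_0, \, s_1).
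\]

The second round makes two calls.
One is to $\Search_{e^+}$, with argument $(X', \nu)$.
The other recovers $q(t_0)$ and uses the tests of Step~2, in the \emph{original} window, to compare $t^*$ with $s_0$, $s_0 + R$, and $s_1$.
It also finds the hint at $s_0$, if this is defined.
The result of the round is as follows.
\begin{itemize}
\item If the interval is empty, or if $t^*$ is not in $(s_0, s_1]$, return zero.
\item If $s_0 < t^* \leq \min \{ s_1, s_0 + R \}$, return $s_0$ when $\nu = 1$, and zero otherwise.
\item If $s_0 + R < t^* \leq s_1$, return the result of $\Search_{e^+}$ when $\nu$ is the hint at $s_0$, and zero otherwise.
\end{itemize}
As $\alpha$ and $\beta$ vary, the nonempty intervals partition $[t_0, t_1)$.
So exactly one pair $(\alpha, \beta)$ avoids the first case, and for it exactly one $\nu$ is selected.
In the second case $s_0$ is a correct answer.
In the third case $(X', \nu)$ is a well-formed argument, and the answer is correct by induction.

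Note that the argument of the recursive call does not depend on the outcome of the tests.
This is the purpose of summing over hints.

\medskip
\noindent\emph{Step 4: The entries of $v$.}
We read $m_{v0}$ and $m_{v1}$ from $\Entry(v0, \varepsilon, \varepsilon)$ and $\Entry(v1, \varepsilon, \varepsilon)$.
The tuple
\[
\bigl( v0, \, v1, \, m_{v0} + 1, \, 0, \, 0, \, \min \{ m_{v0}, m_{v1} \} + 1 \bigr)
\]
is a window of depth one, and $q(0) = 1$.
We test whether $R < t^*$.
If not, we set $t = 0$.
If so, we find the hint at zero and obtain $t$ from $\Search_1$.
Either way $t^* - R \leq t < t^*$.
A further test gives $q(t)$.

Consider the rough sequence of Lemma~\ref{lem-junction}(2).
It is made of a run of $\gamma_{v0}$, a two-term sequence with value $q(t)$, and a run of $\gamma_{v1}$.
Using $\Run_1$ and Lemma~\ref{lem-summary} we summarise it, and find the fingerprint of its value $x_v^{-1} z_v$.
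This gives $m_v$, and hence $k_v$.

Next we find the element $\gamma_v(k_v)^{-1} \gamma_v(k_v + 1)$, which has length at most $D + 1$.
Its endpoints are joined to $z_{v0} = x_{v1}$ by runs of $\gamma_{v0}$ and $\gamma_{v1}$.
So we use $\Run_1$ and Corollary~\ref{cor-compare}, with $q = 1$.
With this element in hand, we can summarise any run of $\gamma_v$ using two calls to $\Run_1$.

The piece of $\varepsilon$ in $v$ is $[0, m_v + 1]$.
The piece of $0\alpha'$ in $v$ is that of $\alpha'$ in $v0$, intersected with $[0, k_v]$.
The piece of $1\alpha'$ in $v$ is that of $\alpha'$ in $v1$, translated by $m_v - m_{v1}$ and intersected with $(k_v, m_v + 1]$.
So each piece, with its offset, is found from one entry of a child.
The indices of that entry are determined by those we are given; no sum is needed.

Thus boundedly many rounds and tests produce an entry for $(v, \alpha, \beta)$.
We precompose with the zero function to obtain $\Entry(v, \alpha, \beta)$.
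It has degree zero.
This proves~(1).

\medskip
\noindent\emph{Step 5: Resources.}
By the \emph{body} of $\Entry$, $\Run_e$, or $\Search_e$ we mean its expression, with the calls to these three removed.
A subexpression is named by the body containing its root, the parameters of that body, a place in the description above, and the indices of the boundedly many enclosing sums in that body.
This takes $O(\log n)$ bits.
All basic functions are logspace.
So the expressions are uniform.

Entries have degree zero, and sums do not raise degrees.
The two recursive calls in Step~1 lie in the same round.
So~\eqref{eq-round} gives
\[
\deg \Run_e \leq \mu^{O(1)} \max \{ 1, \deg \Run_{e^+} \}.
\]
Thus $\Run_e$ has degree $\mu^{O(\log H)}$.
Hence the bounded sequence of tests used in Step~3 has degree at most some $\Delta = \mu^{O(\log H)}$.
Those tests lie in the same round as the recursive call.
So
\[
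\deg \Search_e \leq \mu^{O(1)} \max \{ \Delta, \deg \Search_{e^+} \}.
\]
Thus $\Search_e$ also has degree $\mu^{O(\log H)}$.
Step~4 composes boundedly many such expressions.
These estimates apply equally to all subexpressions, and do not depend on $v$.
As $\mu = O(H)$, we can choose $\kappa = \Theta(\log^2 H)$ so that~(2) holds.

Finally, let $W(h)$ be the largest weight of an expression $\Entry(v, \alpha, \beta)$ with $v$ of height $h$.
So $W(0) = 0$.
Follow a path from the root of such an expression until it reaches a leaf or an entry of a descendant.
After the body of $\Entry$, the path crosses bodies of $\Search$ at increasing depths, and then bodies of $\Run$ at increasing depths; either list may be empty.
The depth does not drop between the two lists.
Let $e$ be the last depth that occurs, or one if none does.
If the path reaches an entry, then that entry belongs to a descendant of depth $e$.

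In a body of depth $e'$ the path meets boundedly many composites and sums, and each sum has at most $2^{O(e')} H^{O(1)}$ terms.
So that body contributes $O(\kappa + e')$ to the weight.
The body of $\Entry$ contributes $O(\kappa)$.
Summing over the depths $1, 2, 4, \ldots, e$, we find a constant $C$ so that
\[
W(h) \leq \max_{1 \leq e \leq h} \bigl( C \kappa e + W(h - e) \bigr).
\]
By induction $W(h) \leq C \kappa h$.
This proves~(3).
\end{proof}

\subsection{Solving the word problem}

We now prove our main result.

\begin{theorem}
\label{thm-main}
Let $G$ be a hyperbolic group, with finite symmetric generating set $\Sigma$.
There is a deterministic algorithm that, given a word of length $n$ over $\Sigma$, prints its shortlex normal form using space $O(\log n \, (\log\log n)^2)$.
\end{theorem}

\begin{proof}
We first compute the length $m_\varepsilon = |p_n|$.
By Propositions~\ref{prop-eval} and~\ref{prop-entry}, we can evaluate $\Entry(\varepsilon, \varepsilon, \varepsilon)$ in space
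\[
O(\kappa H + \kappa \mu) = O(\log n \, (\log\log n)^2).
\]
This bound holds whether or not $\pi$ is good.
The first $2 n^{C_0} + 1$ primes have $O(\log n)$ bits, and most of them are good.
So $m_\varepsilon$ is the answer given by the majority of these primes.
We find it by counting the votes for each number in $[0, n]$, reusing space.

We now print $\slex(p_n)$, one letter at a time.
By Lemma~\ref{lem-skeleton}, every vertex on a geodesic from $1$ to $p_n$ has the form $p_i q$ with $|q| \leq \delta H$.
We store the current vertex as such a pair $(i, q)$.
The next letter is the least $a \in \Sigma$ for which $p_i q a$ is closer to $p_n$ than $p_i q$ is.
Having printed it, we search for a pair $(i', q')$ with $p_{i'} q' = p_i q a$.
Each comparison asks for the length of an element given by a word of length $O(n)$.
The letters of that word can be recomputed, as needed, from $w$ and the stored pairs.
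So the first part of the proof applies.
\end{proof}

A word represents the identity exactly when its normal form is empty.
We deduce the following.

\begin{corollary}
\label{cor-word}
The word problem of any hyperbolic group can be solved in deterministic space $O(\log n \, (\log\log n)^2)$. \qed
\end{corollary}

\section{Further decision problems}

\subsection{Order and membership}

\begin{corollary}
\label{cor-order}
Let $G$ be a hyperbolic group, and let $A$ be a fixed quasiconvex subgroup.
Given a word of length $n$, we can find the order of the element it represents, and decide whether this lies in $A$, in space $O(\log n \, (\log\log n)^2)$.
\end{corollary}

\begin{proof}
The orders of torsion elements of $G$ are bounded~\cite[Chapter~III.$\Gamma$]{BH99}.
So the first problem reduces to boundedly many instances of the word problem.
The shortlex reduced words representing elements of $A$ form a regular language~\cite{GS91}.
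For the second problem we feed the output of Theorem~\ref{thm-main} to an automaton for this language.
\end{proof}

\subsection{Polynomial time}

Sudborough~\cite{Sud78} shows that a language lies in $\LogDCFL$ if and only if it is accepted, in polynomial time, by a deterministic logspace machine equipped with an additional, unbounded, stack.
We will need the following standard local-to-global principle.

\begin{lemma}
\label{lem-chain}
Suppose that $c \geq 0$.
Suppose that $z_0, \ldots, z_k$ satisfy $d(z_{j-1}, z_j) > 2c + 2\delta$ and $(z_{j-1} \cdot z_{j+1})_{z_j} \leq c$ whenever these are defined.
Then $d(z_0, z_j)$ increases with $j$.
\end{lemma}

\begin{proof}
It suffices to show that $(z_0 \cdot z_{j+1})_{z_j} \leq c + \delta$ for all $j$.
This is clear for $j = 0$.
If it holds for $j - 1$, then
\[
(z_0 \cdot z_{j-1})_{z_j} = d(z_{j-1}, z_j) - (z_0 \cdot z_j)_{z_{j-1}} > c + \delta.
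\]
Lemma~\ref{lem-hyp}(2), applied to $z_{j-1}, z_0, z_{j+1}$ at $z_j$, now gives it for $j$.
\end{proof}

\begin{theorem}
\label{thm-stack}
The word problem of any hyperbolic group lies in $\LogDCFL$.
\end{theorem}

\begin{proof}
We keep the notation $n = 2^H$ and $p_i$ of Section~\ref{sec-word}.
Set $c = \delta H + 2$ and $K = 2c + 2\delta + 2$.
After reading $i$ letters we will have a subsequence $z_0, \ldots, z_k$ of $p_0, \ldots, p_i$, with $z_0 = p_0$ and with the following properties.
\begin{enumerate}
\item We have $d(z_{j-1}, z_j) = K$ for $1 \leq j \leq k$, and $d(z_k, p_i) < K$.
\item For $1 \leq j \leq k$, all input vertices from $z_j$ to $p_i$ are at distance at least $K$ from $z_{j-1}$.
\end{enumerate}
The stack holds the short elements $z_{j-1}^{-1} z_j$.
The work tape holds $z_k^{-1} p_i$.

We read the next letter; set $p = p_{i+1}$.
If $k \geq 1$ and $d(z_{k-1}, p) < K$, we delete $z_k$.
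Otherwise, if $d(z_k, p) = K$, we append $z_{k+1} = p$.
Otherwise the list is unchanged.
This only involves the work tape and the top element of the stack, and it preserves~(1).

To see that it preserves~(2), we must show that $d(z_{j-1}, p) \geq K$ for $1 \leq j < k$.
Suppose that $z'$ is $z_{j+1}$ or $p$.
The input vertices from $z_j$ to $z'$ are at distance at least $K - 1$ from $z_{j-1}$.
So consecutive ones have Gromov product at least $K - 2$ at $z_{j-1}$.
We repeatedly halve this path and apply Lemma~\ref{lem-hyp}(2), obtaining
\[
(z_j \cdot z')_{z_{j-1}} \geq K - 2 - \delta H.
\]
Equivalently, $(z_{j-1} \cdot z')_{z_j} \leq c$.
This holds for all $1 \leq j < k$.
Also, $d(z_{k-1}, p) \geq K - 1$.
So Lemma~\ref{lem-chain} applies to the sequence $z_{j-1}, z_j, \ldots, z_{k-1}, p$, and gives $d(z_{j-1}, p) \geq K$.

At the end of the input, if $k \geq 1$ then $p_n \neq 1$, by~(2).
If $k = 0$ then $p_n$ is on the work tape.
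\end{proof}

\subsection{Conjugacy}

The next lemma is a variant of the usual bound on conjugators; compare~\cite[Chapter~III.$\Gamma$.2]{BH99}.

\begin{lemma}
\label{lem-conj}
Suppose that $u$ and $v$ are geodesic words representing conjugate elements.
Then there is a conjugator of the form $u_1 c v_1^{-1}$, where $u_1$ and $v_1$ are prefixes of $u$ and $v$, and where $|c| \leq 8\delta + 1 + |\Ball(8\delta)|$.
\end{lemma}

\begin{proof}
We may assume that $u$ and $v$ are nonempty.
Choose rotations $u'$ and $v'$ of $u$ and $v$, and an element $c$ with $c^{-1} u' c = v'$ in $G$, so that $|c|$ is as small as possible.
It suffices to bound $|c|$.

Let $U$ be the bi-infinite path through $1$ labelled by repetitions of $u'$.
Let $V$ be the one through $c$ labelled by repetitions of $v'$.
Both are preserved by left multiplication by $u'$.
By minimality, the distance between them is $|c|$.
Let $P$ be a geodesic from $1$ to $c$.
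Then $P(t)$ and $u' P(t)$ are both at distance $t$ from $U$ and at distance $|c| - t$ from $V$.

Each rotation is a product of two geodesic words.
So $P$ and $u'P$ are opposite sides of a geodesic hexagon, whose other sides lie in $U$ and $V$.
Suppose that $4\delta < t < |c| - 4\delta$.
Then $P(t)$ is within $4\delta$ of some $u' P(t')$, and $|t - t'| \leq 4\delta$.
So $P(t)^{-1} u' P(t)$ lies in $\Ball(8\delta)$.
If two values of $t$ gave the same element, we could shorten $c$ by deleting the part of $P$ between them.
The bound follows.
\end{proof}

\begin{theorem}
\label{thm-conj}
The conjugacy problem of any hyperbolic group lies in $\LogDCFL$ and can be solved in deterministic space $O(\log n \, (\log\log n)^2)$.
\end{theorem}

\begin{proof}
Suppose that the given words $u$ and $v$ have length at most $n$.
By Lemma~\ref{lem-skeleton}, each prefix of a geodesic for $u$ is within distance $O(\log n)$ of a prefix of $u$, and likewise for $v$.
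So, by Lemma~\ref{lem-conj}, if $u$ and $v$ are conjugate then there is a conjugator $u_1 c v_1^{-1}$, where $u_1$ and $v_1$ are prefixes of the given words and $|c| = O(\log n)$.
We list these polynomially many possibilities in logspace.
We check each using Theorem~\ref{thm-stack}, emptying the stack after each check, or using Corollary~\ref{cor-word}.
\end{proof}

\end{document}
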